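# Exact rate regions for distributed function computation beyond partial invertibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sefidgaran and Tchamkerten gave an inner bound for computing $F=f(X,Y,Z)$ from separate encodings of $X$ and $Y$, with side information $Z$ at the decoder. They proved it tight for partially invertible functions and for conditionally independent sources. We prove that it is the exact rate region whenever the channel $X\to(F,Z)$ is more capable than the channel $X\to(Y,Z)$. This holds for all finite alphabets, functions and supports, and extends to any number of encoders. For problems with complete characteristic graphs and no side information, the condition is also necessary for the bound to remain tight after one fixed auxiliary problem is adjoined. Finally, we determine all functions for which the bound is tight for every source distribution.

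## 1. Setting and previous results

Let $(X_i,Y_i,Z_i)$ be i.i.d. with law $p$ on a finite set, and let $F=f(X,Y,Z)$. Two encoders send functions $M_X$ of $X^n$ and $M_Y$ of $Y^n$, taking at most $2^{nR_X+o(n)}$ and $2^{nR_Y+o(n)}$ values. The rate region $\mathcal R$ consists of the pairs $(R_X,R_Y)$ for which $F^n$ can be recovered from $(M_X,M_Y,Z^n)$ with probability tending to one. We write $\sigma$ for the least sum rate in $\mathcal R$.

Logarithms are binary. A channel such as $X\to Y$ is the conditional law under $p$, and its input alphabet is the support of $X$. A source is *positive* if $p$ has full support.

Let $Q$ be independent of the source, and let $V,W$ be produced by independent test channels $P_{V|X,Q}$ and $P_{W|Y,Q}$. Call this choice *admissible* if $H(F|V,W,Z,Q)=0$. The region $\mathcal R_{\rm in}$ consists of the pairs that satisfy, for some admissible choice,

$$
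\begin{aligned}
R_X&\ge I(X;V|W,Z,Q),\\
R_Y&\ge I(Y;W|V,Z,Q),\\
R_X+R_Y&\ge I(X,Y;V,W|Z,Q).
\end{aligned}\tag{1}
$$

This Berger–Tung region [3] is the inner bound of [1, Theorem 1] with time sharing. Admissibility is equivalent to the independent-set conditions used there [1, Lemma 3]. The bound is *tight* if $\mathcal R=\mathcal R_{\rm in}$. Körner and Marton [6] showed that it is not always tight.

The characteristic graph $G_X$ joins $x$ and $x'$ if some $(y,z)$ satisfies $p(x,y,z)p(x',y,z)>0$ and $f(x,y,z)\ne f(x',y,z)$. The graph $G_Y$ is defined symmetrically. If both graphs are complete, $\mathcal R_{\rm in}$ is the Slepian–Wolf region.

The strongest previous tightness results known to us are the following.

**(P1) Partial invertibility** [1, Theorem 4]. If $H(X|F,Z)=0$, the bound is tight. The region is then the union of

$$
R_X\ge H(X|W,Z),\quad R_Y\ge I(Y;W|X,Z),\quad R_X+R_Y\ge H(X|Z)+I(Y;W|X,Z)\tag{2}
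$$

over all $W$ with $(X,Z)-Y-W$ and $H(F|X,W,Z)=0$.

**(P2) Independence given the side information** [1, Theorem 3]. The bound is tight if $X-Z-Y$. This contains the Orlitsky–Roche theorem [17] and was extended to trees in [2].

**(P3) Independence given the function.** Without side information, Gel'fand and Pinsker [4] proved tightness when $X-F-Y$.

**(P4) The Han–Kobayashi dichotomy** [5]. Without side information, the Slepian–Wolf region is optimal for every positive source exactly when $f$ has distinct rows, has distinct columns, and satisfies $f(x,y)\ne f(x',y')$ whenever $x\ne x'$ and $y\ne y'$. Watanabe [14] treats more encoders.

**(P5) Modulo sums.** For the binary modulo sum, Slepian–Wolf coding is optimal under a degradation condition [7, Problem 16.23]. Tsujino and Watanabe [9] proved in 2026 that this condition is also necessary. Nair and Wang [8] gave a broader sufficient condition for modulo sums on larger alphabets. For functions with $H(X|F,Y)=0$, an outer bound also follows from Ericson and Körner [10].

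The recent tightness theorem of Chen, Sun and Xu [16] concerns a different task: reproducing both sources at low distortion.

## 2. New results

A channel $X\to T$ is *more capable* than $X\to S$ if $I_q(X;T)\ge I_q(X;S)$ for every input law $q$ [11].

**Definition.** A problem is **dominant** if $X\to(F,Z)$ is more capable than $X\to(Y,Z)$.

**Theorem 1.** *For every dominant problem, $\mathcal R=\mathcal R_{\rm in}$. The same holds with the roles of $X$ and $Y$ exchanged.*

In each of (P1), (P2) and (P3), the channel $X\to(Y,Z)$ is a degraded version of $X\to(F,Z)$. Theorem 1 therefore contains these three results, and hence the sufficiency half of (P4). Section 3 proves it for any number of encoders.

The idea of comparing these two channels comes from (P5), and we regard the case $H(X|F,Y)=0$ as essentially known. In that case the comparison shows that the decoder learns all of $X$. In general the decoder need not learn either source. Our new step is to show that it must learn a sufficient statistic that makes the sources conditionally independent.

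**Corollary 1.**

*(a) If the problem is dominant and $G_X$ is complete, then $\mathcal R$ is given by (2).*

*(b) Let $f$ be any function whose rows $f(x,\cdot,\cdot)$ are distinct. For almost every $p_{YZ}$ and every positive $p_X$, formula (2) gives $\mathcal R$ for all sources in a neighbourhood of $p_X\times p_{YZ}$.*

*(c) Let $F=X\wedge Y$ for a positive binary source without side information. Put $s=P(Y=1|X=1)$ and $t=P(Y=1|X=0)$. If $t(1-s)\le s$, then $\mathcal R$ is the Slepian–Wolf region. This includes every nonnegatively correlated positive source.*

For a positive source, AND satisfies neither (P1) nor (P3) nor the condition in (P4), and it has $H(X|F,Y)>0$. It satisfies (P2) only when $X$ and $Y$ are independent.

The next theorem shows in what sense dominance is the right condition. In the *product* of two problems, the two sources are independent, each encoder sees its component of both, and the decoder wants both function values. Dominance is preserved by products (Lemma 1).

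Define a fixed problem $\mathsf C$, without side information, from independent fair bits $B_0,B_1,J$:

$$
X_0=(B_0,B_1),\qquad Y_0=(J,B_J),\qquad F_0=(1-J,B_{1-J}).
$$

The channels $X_0\to Y_0$ and $X_0\to F_0$ are identical, so $\mathsf C$ is dominant. Also $H(X_0,Y_0)=3$.

**Theorem 2.** *Let $\mathsf P$ be a problem without side information.*

*(a) If $\mathsf P$ is not dominant, then $\sigma(\mathsf P\times\mathsf C)<H(X,Y)+3$. Thus Slepian–Wolf coding is strictly suboptimal for $\mathsf P\times\mathsf C$.*

*(b) If both characteristic graphs of $\mathsf P$ are complete, then the inner bound is tight for $\mathsf P\times\mathsf C$ if and only if $\mathsf P$ is dominant.*

Part (b) applies to every positive source and every function with distinct rows and distinct columns.

**Corollary 2.** *The rate region is not additive over independent problems. If $\mathsf C^{\top}$ is $\mathsf C$ with the encoders exchanged, then*

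$$\sigma(\mathsf C)=\sigma(\mathsf C^\top)=3,\qquad \sigma(\mathsf C\times\mathsf C^\top)\le 5.5 .$$

Partial invertibility is a property of $f$ that guarantees tightness for every source. Our last theorem finds all functions with that guarantee. A *fibre* of $f$ is a set $\{(x,y):f(x,y,z)=c\}$ for fixed $z$ and $c$.

**Theorem 3.** *The inner bound is tight for every distribution on $\mathcal X\times\mathcal Y\times\mathcal Z$ if and only if at least one of the following holds.*

*(i) Each fibre lies in a single row or in a single column.*

*(ii) There are maps $a,b$ such that, for every $z$,*

$$f(x,y,z)=f(x',y',z)\iff a(x)=a(x')\ \text{ and }\ b(y)=b(y').$$

### Coding theorems used

We use three standard results.

1. **Berger–Tung achievability** [1, 2, 3]: $\mathcal R_{\rm in}\subseteq\mathcal R$, including for the multi-encoder region (3) below.

2. **Constant-composition channel coding** [7]: if $0<\rho<I_q(X;Y)$, then for all large $m$ there are codes with $2^{\lfloor\rho m\rfloor}$ distinct words of length $m$ and of a common type $q_m\to q$, whose maximal error probability tends to zero.

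3. **The Körner–Marton and Ahlswede–Han scheme** [6, 12]. Let $V$ be a function of $X$, let $W$ be a function of $Y$, and let $D=\alpha(X)-\beta(Y)$ take values in $\mathbb F_3^k$. If $(V,W,D,Z)$ determines $F$, then
$$\sigma\le H(V,W)+2H(D|V,W).\tag{AH}$$
The encoders send $V,W$ by Slepian–Wolf coding and apply the same linear hash to $\alpha(X)$ and $\beta(Y)$. The scheme also applies to blocks of letters.

## 3. Proof of Theorem 1

Consider $L$ encoders, observing $X_1,\dots,X_L$, and let $F=f(X_1,\dots,X_L,Z)$. Write $M=(M_1,\dots,M_L)$ for the messages and $R_A=\sum_{l\in A}R_l$. The region $\mathcal R_{\rm in}$ is defined by

$$
R_A\ge I(X_A;U_A|U_{A^c},Z,Q)\quad\text{for all }\emptyset\neq A\subseteq\{1,\dots,L\},\qquad H(F|U,Z,Q)=0.\tag{3}
$$

Here $Q$ is independent of the source, and $U=(U_1,\dots,U_L)$ is produced by independent test channels $P_{U_l|X_l,Q}$. Theorem 1 is the case $L=2$ of the following statement.

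**Theorem 1′.** *Suppose that, for each $l<L$, the channel $X_l\to(X_1,\dots,X_{l-1},F,Z)$ is more capable than $X_l\to((X_j)_{j\ne l},Z)$. Then $\mathcal R=\mathcal R_{\rm in}$.*

### 3.1 What the decoder must learn

The first lemma is classical.

**Lemma 1.** *If $X_j\to T_j$ is more capable than $X_j\to S_j$ for each $j$, the same holds for the product channels.*

*Proof.* Replace one factor at a time. Let $X'$ and $O$ be the inputs and outputs of the factors other than $j$. For every joint input law,

$$I(X_j,X';T_j,O)=I(X';O)+I(X_j;T_j|O),$$

and the same identity holds with $S_j$ in place of $T_j$. Conditioning on $O$ changes only the input law of factor $j$. Hence $I(X_j;T_j|O)\ge I(X_j;S_j|O)$. ∎

The next lemma is the main step. The general strategy of identifying a finer function that every code must convey was used by Kuzuoka and Watanabe [13, 14].

**Lemma 2.** *Let $(X_i,S_i,T_i)$ be i.i.d. copies of a finite triple $(X,S,T)$, where $X\to T$ is more capable than $X\to S$. Define the finite random variable*

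$$K=\bigl(T,\;P_{S|X,T}(\,\cdot\,|X,T)\bigr).$$

*Then $X-K-S$. Moreover, if $N$ is a function of $X^n$ and $H(T^n|N,S^n)=o(n)$, then $H(K^n|N,T^n)=o(n)$.*

*Proof.* The pairs $(X,K)$ and $(X,T)$ determine each other. So the law of $S$ given $(X,K)$ is the second component of $K$. This proves $X-K-S$.

Given any value of $N$, the strings $T^n$ and $S^n$ are still outputs of the memoryless channels with input $X^n$. Lemma 1 gives $I(X^n;T^n|N)\ge I(X^n;S^n|N)$. Expanding $I(X^n;S^n,T^n|N)$ in both orders, we get

$$
\begin{aligned}
I(X^n;S^n|N,T^n)&=I(X^n;S^n|N)-I(X^n;T^n|N)+I(X^n;T^n|N,S^n)\\
&\le H(T^n|N,S^n)=o(n).
\end{aligned}\tag{4}
$$

Fix $k$. Let $\mathbf S$ consist of $k$ strings drawn independently, given $(X^n,T^n)$, from the conditional law of $S^n$. By this conditional independence and subadditivity of entropy,

$$I(K^n;\mathbf S|N,T^n)\le I(X^n;\mathbf S|N,T^n)\le k\,I(X^n;S^n|N,T^n).\tag{5}$$

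Let $\gamma_k$ be the conditional entropy of $K_i$ given $T_i$ and the $k$ samples at position $i$. Given $K_i=(t,\pi)$, these samples are i.i.d. with law $\pi$. Only finitely many laws $\pi$ occur, so the law of large numbers and Fano's inequality give $\gamma_k\to0$.

By (4) and (5),

$$H(K^n|N,T^n)\le I(K^n;\mathbf S|N,T^n)+H(K^n|T^n,\mathbf S)\le k\cdot o(n)+n\gamma_k .$$

Divide by $n$, let $n\to\infty$, and then let $k\to\infty$. ∎

### 3.2 Passing to a single letter

**Lemma 3.** *Suppose that for every $\varepsilon>0$ there are test channels with $H(F|U,Z,Q)\le\varepsilon$ and $I(X_A;U_A|U_{A^c},Z,Q)\le R_A+\varepsilon$ for all $A$. Then $R\in\mathcal R_{\rm in}$. In particular, $\mathcal R_{\rm in}$ is closed.*

*Proof.* For test channels with constant $Q$, let $\Phi\in\mathbb R^{2^L}$ list $H(F|U,Z)$ and the quantities

$$I(X_A;U_A|U_{A^c},Z)=H(X_A|U_{A^c},Z)-H(X_A|U,Z).$$

Fix all test channels except the $l$th. Each entropy above either does not involve $U_l$, or is the average over $u$ of a continuous function of $P_{X_l|U_l=u}$. By Carathéodory's theorem, we can restrict $U_l$ to $|\mathcal X_l|+2^L$ values while preserving $P_{X_l}$ and $\Phi$.

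Do this for each $l$ in turn. It follows that the set of attainable vectors $\Phi$ is compact. Allowing $Q$ gives its convex hull, which is also compact. A limit point as $\varepsilon\to0$ satisfies (3). ∎

The next lemma is the Gel'fand–Pinsker converse [4], with side information; see also [15].

**Lemma 4.** *Let $K$ be a function of $(X_1,\dots,X_L,Z)$ that determines $(F,Z)$, and suppose $X_1,\dots,X_L$ are independent given $K$. If a sequence of codes of rates $R$ satisfies $H(K^n|M,Z^n)=o(n)$, then $R\in\mathcal R_{\rm in}$.*

*Proof.* A superscript $\setminus i$ denotes a string with position $i$ omitted. Let $\tau$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Take the source letter at position $\tau$, and put

$$Q=(\tau,K^{\setminus\tau}),\qquad U_l=M_l.$$

The variable $Q$ is independent of this source letter. Given $Q$, the strings $X_l^{\setminus\tau}$, for $l=1,\dots,L$, are independent of one another and of this source letter. Hence the $U_l$ are produced by independent test channels $P_{U_l|X_l,Q}$. Also,

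$$nH(F|U,Z,Q)\le\sum_iH(K_i|M,Z_i,K^{\setminus i})\le H(K^n|M,Z^n)=o(n).$$

The messages are independent given $K^n$. For each $l$, the letters of $X_l^n$ are also independent given $K^n$. Therefore

$$
\begin{aligned}
nR_A+o(n)&\ge H(M_A,K^n|M_{A^c},Z^n)\\
&=H(K^n|M_{A^c},Z^n)+\sum_{l\in A}I(X_l^n;M_l|K^n)\\
&\ge\sum_i\Bigl[H(K_i|M_{A^c},Z_i,K^{\setminus i})+\sum_{l\in A}I(X_{l,i};M_l|K^n)\Bigr]\\
&=n\Bigl[H(K|U_{A^c},Z,Q)+\sum_{l\in A}I(X_l;U_l|K,Q)\Bigr].
\end{aligned}
$$

The pairs $(X_l,U_l)$ are independent given $(K,Q)$, so the last sum equals $I(X_A;U_A|U_{A^c},K,Q)$. The last bracket is therefore at least

$$I(K,X_A;U_A|U_{A^c},Z,Q)\ge I(X_A;U_A|U_{A^c},Z,Q).$$

Lemma 3 completes the proof. ∎

### 3.3 Proof of Theorem 1′

Fix a sequence of codes with vanishing error probability. We construct $K_0,\dots,K_{L-1}$ with three properties. Subscripts here index stages and encoders, not time.

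1. $K_l$ is a function of $(X_1,\dots,X_l,F,Z)$ and determines $(F,Z)$.
2. Given $K_l$, the variables $X_1,\dots,X_l$ and the block $(X_{l+1},\dots,X_L)$ are mutually independent.
3. $H(K_l^n|M,Z^n)=o(n)$.

By Fano's inequality we can take $K_0=(F,Z)$.

Suppose $K_{l-1}$ has been constructed, where $l<L$. Put $T=K_{l-1}$ and $S=((X_j)_{j\ne l},Z)$. Properties 1 and 2 give the Markov chain

$$X_l-T-(X_1,\dots,X_{l-1},F,Z).$$

By data processing and the hypothesis, $X_l\to T$ is more capable than $X_l\to S$. The string $S^n$ determines $Z^n$ and every message other than $M_l$. So property 3 gives $H(T^n|M_l,S^n)=o(n)$.

Apply Lemma 2 with $N=M_l$, and call the resulting variable $K_l$. Properties 1 and 3 follow at once.

For property 2, fix the value of $K_{l-1}$. Conditioning further on $K_l$ is conditioning on an event that depends only on $X_l$. This preserves the mutual independence of $X_1,\dots,X_{l-1}$ and $(X_l,\dots,X_L)$. The chain $X_l-K_l-S$ then separates $X_l$ from the rest of its block.

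Lemma 4 with $K=K_{L-1}$ gives $\mathcal R\subseteq\mathcal R_{\rm in}$. The reverse inclusion is Berger–Tung achievability. ∎

### 3.4 Proof of Corollary 1

(a) If $G_X$ is complete, admissibility forces $(V,Q)$ to determine $X$. Replacing $V$ by $X$ then leaves (1) unchanged. Absorbing $Q$ into $W$ gives (2).

(b) Put $T=(F,Z)$ and $S=(Y,Z)$. For $x\ne x'$, there are $c,z$ such that the sets $\{y:f(x,y,z)=c\}$ and $\{y:f(x',y,z)=c\}$ differ. Hence, for positive $p_{YZ}$ outside finitely many hyperplanes, the laws $P_{T|x}$ under $p_X\times p_{YZ}$ are pairwise distinct.

For every input law $q$, convexity of relative entropy gives

$$I_q(X;S)\le\sum_{x,x'}q(x)q(x')\,D(P_{S|x}\|P_{S|x'}).$$

Pinsker's inequality and the triangle inequality give

$$I_q(X;T)\ge\frac1{8\ln2}\sum_{x,x'}q(x)q(x')\,\|P_{T|x}-P_{T|x'}\|_1^2 .$$

As $p\to p_X\times p_{YZ}$, the divergences tend to zero, while the distances for $x\ne x'$ stay bounded away from zero. All sufficiently close sources are therefore dominant. They are also positive, so $G_X$ is complete and (a) applies.

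(c) Pass $F$ through the channel that outputs $1$ with probability $t$ when $F=0$, and with probability $1-t(1-s)/s$ when $F=1$. The output is $1$ with probability $t$ given $X=0$, and with probability $s$ given $X=1$. So $X\to Y$ is a degraded version of $X\to F$. Both characteristic graphs are complete, and Theorem 1 applies. ∎

## 4. Proofs of Theorem 2 and Corollary 2

### 4.1 Proof of Theorem 2(a)

As in [9], we obtain a small gain over Slepian–Wolf coding by applying (AH) to long blocks. Our construction uses a channel code that can be decoded from $Y$ but not from $F$. The source of $\mathsf C$, which is the oblivious-transfer correlation of cryptography, supplies a mask for the codeword index.

Since $\mathsf P$ is not dominant, there are $q$ and $\rho$ with

$$I_q(X;F)<\rho<I_q(X;Y).$$

Put $\Delta=\rho-I_q(X;F)>0$ and $r=\lfloor\rho m\rfloor$. Take distinct codewords $c_\theta\in\mathcal X^m$, indexed by $\theta\in\mathbb F_2^r$, of a common type $q_m\to q$. Take a decoder $d:\mathcal Y^m\to\mathbb F_2^r$ with maximal error probability $\delta_m\to0$.

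A block consists of $m$ letters of $\mathsf P$ and $r$ letters of $\mathsf C$. Write it as

$$\Omega=(X^m,Y^m,B_0,B_1,J),$$

where now $B_0,B_1,J\in\mathbb F_2^r$. The strings $B_J$ and $B_{1-J}$ are formed coordinatewise.

Let $E$ be the event that $X^m$ is a codeword, so $P(E)>0$. On $E$, define $\Theta$ by $X^m=c_\Theta$. A subscript $E$ denotes conditioning on $E$. All codewords have the same type, so $\Theta$ is uniform under $P_E$.

**Encoding.** The second encoder computes

$$\hat\Theta=d(Y^m),\qquad \hat F=f(c_{\hat\Theta},Y^m),$$

with $f$ applied letterwise. Among the strings $y^m$ with a given value of $(\hat\Theta,\hat F)$, fix an order of nonincreasing $P_E$-probability. Let $N\ge1$ be the rank of $Y^m$ in this order. Then $(\hat\Theta,\hat F,N)$ determines $Y^m$. Set

$$
V=\begin{cases}(1,\ \Theta\oplus B_0\oplus B_1)&\text{on }E,\\ (0,\ X^m,B_0,B_1)&\text{on }E^c,\end{cases}
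\qquad
W=(J,\ \hat\Theta\oplus B_J,\ \hat F,\ N).
$$

Let $e_\theta$ be the unit vectors of $\mathbb F_3^{2^r}$. Put $D=e_\Theta-e_{\hat\Theta}$ on $E$, and $D=-e_{\hat\Theta}$ on $E^c$. These variables have the form required by (AH).

**Decoding.** There are three cases.

- On $E^c$, the pair $(V,W)$ gives $B_J$, then $\hat\Theta$, then $Y^m$. So it determines $\Omega$, and hence also $D$.
- On $E$ with $D\ne0$, the vector $D$ gives both $\Theta$ and $\hat\Theta$, because $1\ne-1$ in $\mathbb F_3$. The decoder recovers $X^m$, $Y^m$, $B_0\oplus B_1$ and $B_J$, and so recovers $\Omega$.
- On $E$ with $D=0$, we have $\hat\Theta=\Theta$, so $F^m=\hat F$. The sum of the two masked strings is $B_{1-J}$.

Thus $(V,W,D)$ always determines both function values.

**Rate.** Under $P_E$, we have $(\hat\Theta,\hat F)=(\Theta,F^m)$ with probability at least $1-\delta_m$. Hence

$$H_E(D)\le1+2r\delta_m=o(m).\tag{6}$$

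Memorylessness and concavity of mutual information give $I_E(\Theta;F^m)\le mI_{q_m}(X;F)$. By Fano's inequality,

$$H_E(\hat\Theta|\hat F)\ge H_E(\Theta|F^m)-H_E(\Theta|\hat\Theta)-H_E(\hat F|F^m)\ge m\Delta-o(m).\tag{7}$$

The rank satisfies $N\le1/P_E(Y^m|\hat\Theta,\hat F)$. Compare the law of $N$ with the law proportional to $1/j$ on $\{1,\dots,|\mathcal Y|^m\}$. Gibbs' inequality gives

$$H_E(N)\le \mathbb E_E[\log N]+\log(1+m\ln|\mathcal Y|)\le H_E(Y^m|\hat\Theta,\hat F)+o(m).\tag{8}$$

The pair $(\hat\Theta,\hat F)$ is a function of $Y^m$, and $H_E(\Omega)=3r+H_E(X^m,Y^m)$. So (7) and (8) give

$$
\begin{aligned}
H_E(V,W)&\le3r+H_E(\hat F)+H_E(N)\\
&\le3r+H_E(Y^m)-H_E(\hat\Theta|\hat F)+o(m)\\
&\le H_E(\Omega)-m\Delta+o(m).
\end{aligned}
$$

Both $V$ and $\Omega$ determine whether $E$ occurs. On $E^c$, the variables $(V,W)$ and $\Omega$ determine each other. Together with (6), this yields

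$$H(V,W)+2H(D|V,W)-H(\Omega)\le P(E)\,\bigl(-m\Delta+o(m)\bigr).$$

Fix $m$ large enough that the right side is negative.

Finally, use $\max(m,r)$ letters of the product problem. Each encoder appends its observations of the unused letters to $V$ or $W$. This adds the same amount to $H(V,W)$ and to $H(\Omega)$. Now (AH) gives $\sigma(\mathsf P\times\mathsf C)<H(X,Y)+3$. ∎

### 4.2 Proof of Theorem 2(b)

If $\mathsf P$ is dominant, so is $\mathsf P\times\mathsf C$ by Lemma 1, and Theorem 1 gives tightness.

For the other direction, we show that every admissible $(V,W,Q)$ for $\mathsf P\times\mathsf C$ determines the whole source letter. The least sum rate in the inner bound is then $H(X,Y)+3$, and part (a) applies.

Fix the value of $Q$. Suppose that $(v,w)$ can arise from both support points $(x,x_0,y,y_0)$ and $(x',x_0',y',y_0')$, where $x_0=(b_0,b_1)$ and $x_0'=(b_0',b_1')$. Their values of $F_0$ agree. So they have the same index $j$, and $b_{1-j}=b'_{1-j}$.

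Choose $y^*$ with $p(x,y^*)p(x',y^*)>0$. If $x\ne x'$, completeness of $G_X$ lets us do so with $f(x,y^*)\ne f(x',y^*)$. The second encoder's letter $(y^*,(1-j,b_{1-j}))$ can occur with both $(x,x_0)$ and $(x',x_0')$. Both of these can produce $v$, so admissibility forces the two resulting function values to agree. This gives $x=x'$ and $b_j=b_j'$. Hence $x_0=x_0'$ and $y_0=y_0'$.

If $y\ne y'$, choose $x^*$ witnessing that they are adjacent in $G_Y$. The letter $(x^*,x_0)$ can occur with both $(y,y_0)$ and $(y',y_0)$, with different function values. Both of the latter can produce $w$, which contradicts admissibility. So the two support points coincide. ∎

### 4.3 Proof of Corollary 2

Taking $\mathsf P$ trivial in Section 4.2 gives $\sigma(\mathsf C)=3$. By symmetry, $\sigma(\mathsf C^\top)=3$.

In the product, the first encoder sees $(B_0,B_1,J',B'_{J'})$ and the second sees $(J,B_J,B_0',B_1')$. The decoder needs $J$, $J'$, $B_{1-J}$ and $B'_{1-J'}$.

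The second encoder sends $(J,\,B_0'\oplus B_J,\,B_1')$, at rate $3$. The first encoder sends $J'$, followed by $B_0'\oplus B_0\oplus B_1$ if $J'=0$ and by $(B_0,B_1)$ if $J'=1$. This has entropy $2.5$.

If $J'=0$, the decoder has $B_1'$, and the sum of the two masked bits is $B_{1-J}$. If $J'=1$, it knows $B_{1-J}$ and $B_J$, and hence $B_0'$. ∎

## 5. Proof of Theorem 3

### 5.1 Sufficiency

Under (i), one of $X,Y$ is constant given each value of $(F,Z)$. So $X-(F,Z)-Y$ for every source, and Theorem 1 applies.

Assume (ii), and put $A=a(X)$ and $B=b(Y)$. Given $Z$, computing $F$ is equivalent to computing $(A,B)$. The set $\mathcal R_{\rm in}$ is closed, convex and upward closed, so it is determined by its minimum weighted sums. By symmetry it suffices to consider $R_X+\lambda R_Y$ with $0\le\lambda\le1$.

For a sequence of codes, put $M'=(M_Y,B^n)$ and $W_i=(M',Y^{i-1},Z^{\setminus i})$. Then

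$$
\begin{aligned}
n(R_X+\lambda R_Y)+o(n)&\ge H(A^n,B^n|M_Y,Z^n)+\lambda H(M_Y|Z^n)\\
&\ge H(A^n|M',Z^n)+\lambda H(M'|Z^n)\\
&\ge\sum_i\bigl[H(A_i|W_i,Z_i)+\lambda I(Y_i;W_i|Z_i)\bigr].
\end{aligned}
$$

The first line is Fano's inequality, and the second uses $\lambda\le1$. The third uses the chain rule and two facts: $M'$ is a function of $Y^n$, and $A^{i-1}$ is independent of $A_i$ given $(W_i,Z_i)$.

We have $W_i-Y_i-(X_i,Z_i)$, and $W_i$ determines $B_i$. Thus $V=A_i$, $W=W_i$ is admissible, and the pair

$$\bigl(H(A_i|W_i,Z_i),\ I(Y_i;W_i|Z_i)\bigr)$$

satisfies (1). Each bracket above is therefore at least the minimum of $R_X+\lambda R_Y$ over $\mathcal R_{\rm in}$. This proves tightness.

### 5.2 Necessity

Assume that (i) and (ii) both fail. Write $x\equiv x'$ if $f(x,\cdot,\cdot)=f(x',\cdot,\cdot)$, and define $y\equiv y'$ likewise.

A *diagonal pair* consists of two points $(x,y),(x',y')$ in one fibre with $x\ne x'$ and $y\ne y'$. A set in which every two points share a row or a column lies in one row or one column. Since (i) fails, a diagonal pair exists.

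We use sources $p=(1-\eta)p_0+\eta p_1$ with small $\eta>0$. For fixed test channels,

$$I(X,Y;V,W|Z)=H(V,W|Z)-H(V,W|X,Y)$$

is nonnegative and concave in the source law. Hence, for each value of $Q$,

$$I_p(X,Y;V,W|Z)\ge(1-\eta)\,I_{p_0}(X,Y;V,W|Z).\tag{9}$$

**Case 1: some diagonal pair has $x\not\equiv x'$ or $y\not\equiv y'$.** This case adapts the perturbation argument of [5]. By symmetry assume $x\not\equiv x'$. Let $z$ satisfy $f(x,y,z)=f(x',y',z)$, and choose $(y^*,z^*)$ with $f(x,y^*,z^*)\ne f(x',y^*,z^*)$. Take

$$p_0\text{ uniform on }\{(x,y,z),(x',y',z)\},\qquad p_1\text{ uniform on }\{(x,y^*,z^*),(x',y^*,z^*)\}.$$

An admissible $V$ distinguishes $x$ from $x'$ with certainty. By (9), every sum rate in $\mathcal R_{\rm in}$ is at least $1-\eta$.

In $\mathbb F_3^3$, put $\alpha(x)=\beta(y)=e_1$ and $\alpha(x')=\beta(y')=e_2$, and let $\beta=e_3$ on all other letters. Let $D=\alpha(X)-\beta(Y)$. Then $(D,Z)$ determines $F$:

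- If $D\ne0$, it determines $(X,Y)$.
- If $D=0$ and $Z=z$, then $F=f(x,y,z)$.
- If $D=0$ and $Z\ne z$, then $Y=y^*$, and $\alpha(X)=\beta(y^*)$ determines $X$.

Since $D=0$ under $p_0$, (AH) gives $\sigma\le2H(D)\to0$ as $\eta\to0$. The bound is not tight for small $\eta$.

**Case 2: every diagonal pair has $x\equiv x'$ and $y\equiv y'$.** Since a diagonal pair exists, we can fix distinct letters $x\equiv x'$ and distinct letters $y\equiv y'$.

Condition (ii) fails in particular when $a,b$ are the maps to equivalence classes. So some fibre contains two points whose pairs of classes differ. They are not a diagonal pair. By symmetry, we may assume that

$$f(x_1,y_1,z)=f(x_1,y_2,z)=c,\qquad y_1\not\equiv y_2 .$$

At most one of $y_1,y_2$ is equivalent to $y$. Name the letters so that $y_2\not\equiv y$ and $y'\ne y_1$. The assumption of Case 2 has three consequences.

- We have $x_1\notin\{x,x'\}$. Otherwise there is $\tilde x\ne x_1$ with $\tilde x\equiv x_1$, and $(x_1,y_1),(\tilde x,y_2)$ is a forbidden diagonal pair.
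- We have $f(x,y,z)=f(x',y',z)\ne c$. Otherwise $(x_1,y_2),(x',y')$ is a forbidden diagonal pair.
- We have $f(x,y_1,z)\ne f(x',y_2,z)$. Otherwise these two points form a forbidden diagonal pair.

Let $Z=z$ be constant, and take

$$p_0\text{ uniform on }\{(x_1,y_1),(x_1,y_2),(x,y),(x',y')\},\qquad p_1\text{ uniform on }\{(x,y_1),(x',y_2)\}.$$

Fix admissible test channels and a value of $Q$. Suppose that some $v$ can arise from both $x$ and $x'$, and that some $w$ can arise from both $y_1$ and $y_2$. Then $(v,w)$ can arise from both points of $p_1$, whose function values differ. This is impossible. So either $V$ distinguishes $x$ from $x'$ with certainty, or $W$ distinguishes $y_1$ from $y_2$ with certainty.

Under $p_0$, the value of $F$ splits the four points into two pairs. The variables $(V,W)$ determine the pair, and within at least one pair they determine the point. Hence $I_{p_0}(X,Y;V,W)\ge3/2$. By (9), every sum rate in $\mathcal R_{\rm in}$ is at least $\tfrac32(1-\eta)$.

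Now define $D=(D_1,D_2)\in\mathbb F_3^2$ by

$$
D_1=\mathbf 1[X=x']-\mathbf 1[Y=y'],\qquad
D_2=\begin{cases}\mathbf 1[X=x]-\mathbf 1[Y=y]&\text{if }y\ne y_1,\\0&\text{if }y=y_1.\end{cases}
$$

On the support of $p_0$, we have $D=0$, and $\mathbf 1[X=x_1]$ determines $F$. At $(x',y_2)$ we have $D=(1,0)$. The point $(x,y_1)$ either equals $(x,y)$ or has $D=(0,1)$.

Thus $(\mathbf 1[X=x_1],D)$ determines $F$ on the whole support of $p$. By (AH),

$$\sigma\le1+2H(D)\longrightarrow1\qquad\text{as }\eta\to0.$$

The bound is again not tight for small $\eta$. ∎

## 6. What remains open

We do not determine $\mathcal R$ for every pair $(f,p)$. Theorem 2 characterizes tightness for $\mathsf P\times\mathsf C$, and Theorem 3 characterizes tightness for all sources at once. A criterion for tightness of a single arbitrary problem remains open, as does the full rate region of the asymmetric binary modulo sum.
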